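# Real flat bands in lattices with synthetic magnetic flux and arbitrary gain and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flat bands with real energy are known in particular lattices whose synthetic magnetic flux is matched to on-site gain and loss. Here, we treat the general problem, with any number of sublattices, any gain–loss profile, and finite-range Hermitian couplings. In one dimension, a compact state belongs to a real flat band of some such lattice if and only if gain and loss cancel on it at every momentum. If the total gain also equals the total loss, the couplings can always be chosen so that the whole spectrum is real and the other bands approximate any prescribed curves. Parity-time symmetry is not required. In higher dimensions, a further obstruction appears at singular band touchings. In one dimension, we also list all solutions of a given coupling range, and we attain the bounds on the compact-state sizes and on the number of exceptional points with a single gain–loss pair.

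## I. Introduction

A flat band has the same energy at all momenta. When the couplings have finite range, it carries compact localized states (CLSs), which destructive interference confines to finitely many sites [1]. In Hermitian lattices the design problem is well understood: a CLS of any shape can be prescribed, and a Hamiltonian can be built around it [2–4]. In two or more dimensions, the zeros of its Bloch vector mark singular band touchings [5].

Gain and loss make this problem harder, because they generally shift the energies off the real axis. Non-Hermitian flat bands have been obtained from parity-time ($\mathcal{PT}$) symmetry, sublattice symmetry, and fine-tuning [6–9], and they have been observed in waveguide arrays [10]. Jin found a three-band chain with a real flat band of tunable energy $-J\cos\Phi$ [11]. It forms when the gain–loss rate, a coupling $J$, and a flux $\Phi$ obey $\gamma=J\sin\Phi$, and it meets the dispersive bands at up to four exceptional points (EPs). Related matches give a flat band in a Lieb lattice [12] and a non-Hermitian Aharonov–Bohm cage [13].

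The systematic results closest to ours concern few bands or a given Hamiltonian. Maimaiti and Andreanov treated two-band chains with coupling between neighboring cells, and asked how gain and loss can be added systematically without destroying a flat band [14]. Ghosh, Ghosh, and Sil derived the conditions for a zero-energy flat band and a real spectrum in a three-band chain with real couplings [15]. Oh and Rhim classified non-Hermitian flat bands by the regularity of their projectors [16]. These works do not determine which CLSs are compatible with a given gain–loss profile, or when the other bands can be kept real.

In this paper, we answer the first question in every dimension and the second in one dimension, for any number of sublattices. The match of Ref. [11] is the simplest case of the general condition. Our main result is that, in one dimension, two elementary necessary conditions for a flat band with an entirely real spectrum are also sufficient. The CLS, its energy, and the gain–loss profile are then reproduced exactly, and the other bands to any accuracy.

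The lattice is defined in Sec. II. Section III gives the flat-band condition and the construction of a real spectrum. Section IV treats the coupling range, the sizes of the CLSs, and the number of EPs. Section V summarizes the results and their limits.

## II. Non-Hermitian lattice

We consider a $d$-dimensional lattice with $\nu\ge2$ sites per unit cell. Its Bloch Hamiltonian is

$$H(z)=h(z)+i\Gamma,\qquad \Gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_\nu),\qquad z_a=e^{ik_a}. \tag{1}$$

Site $\alpha$ has gain if $\gamma_\alpha>0$, has loss if $\gamma_\alpha<0$, and is passive if $\gamma_\alpha=0$. The Hermitian matrix $h$ contains the real on-site energies and the couplings, whose phases encode the flux. The couplings have finite range, so the entries of $h$ are Laurent polynomials in $z$.

Below, "polynomial" means Laurent polynomial unless it is called ordinary. The dagger is continued to complex momenta by

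$$F^\dagger(z)=\overline{F(1/\bar z)}^{\,T}.$$

A matrix is Hermitian, and a scalar is real, if $F^\dagger=F$. We call $1/\bar z$ the mirror point of $z$.

A compact state with amplitudes $\psi_{\alpha,x}$ in cells $x$ is represented by the polynomial vector $\psi_\alpha(z)=\sum_x\psi_{\alpha,x}z^x$. A flat band at energy $E$ means $\det(H-E)\equiv0$, so $H-E$ has a polynomial null vector. We always take this vector to be *reduced*, meaning that its components have no common factor other than monomials.

We call $\psi$ *admissible* for $\Gamma$ if $H\psi=E\psi$ for some finite-range $h$ and some real $E$. With $N=H-E$, this is the system

$$N\psi=0,\qquad N-N^\dagger=2i\Gamma . \tag{2}$$

Any real $E$ can be reached by shifting $h$. Flat bands with complex energy are included by replacing $\Gamma$ with $\Gamma-\mathrm{Im}\,E$.

We call $\psi$ *balanced* if

$$\psi^\dagger\Gamma\psi=\sum_\alpha\gamma_\alpha|\psi_\alpha(k)|^2=0\quad\text{for all real }k. \tag{3}$$

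The gain sites and the loss sites of a balanced state, weighted by their rates, have the same diffraction pattern.

## III. Flat band

The system (2) is solvable if and only if there is a polynomial matrix $S$ with

$$S\psi=\Gamma\psi,\qquad \psi^\dagger S=0 . \tag{4}$$

Indeed, a solution $N$ gives $S=iN^\dagger/2$, and a solution $S$ gives $N=i(\Gamma-S+S^\dagger)$. All couplings that produce the flat band are therefore

$$h=E+i(S^\dagger-S)+h',\qquad h'=h'^\dagger,\quad h'\psi=0 . \tag{5}$$

Equation (5) is the general match between the couplings and the non-Hermiticity. It remains to decide when $S$ exists. Let $\mathcal Z$ be the set of complex points $z$, with all $z_a\ne0$, at which both $\psi$ and $\psi^\dagger$ vanish.

**Theorem 1.** *Every admissible state is balanced and satisfies*

$$(\partial_a\psi^\dagger)\,\Gamma\,(\partial_b\psi)=0\quad\text{on }\mathcal Z,\qquad a,b=1,\dots,d. \tag{6}$$

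*These two conditions are also sufficient if the Jacobians of $\psi$ and $\psi^\dagger$ have rank $d$ at every point of $\mathcal Z$. In particular, if $\mathcal Z$ is empty, as it always is for $d=1$, then $\psi$ is admissible if and only if it is balanced.*

*Proof.* Equation (4) gives $\psi^\dagger\Gamma\psi=\psi^\dagger S\psi=0$. Differentiating Eq. (4) at a point of $\mathcal Z$ gives $S\,\partial_b\psi=\Gamma\,\partial_b\psi$ and $(\partial_a\psi^\dagger)S=0$, which imply Eq. (6).

For sufficiency, consider the polynomials $f$ for which $S\psi=f\,\Gamma\psi$ and $\psi^\dagger S=0$ have a polynomial solution. They form an ideal. By Hilbert's Nullstellensatz, this ideal contains $1$ provided that its members have no common zero.

For any polynomial row $u$ and column $v$, balance shows that

$$S=\Gamma\psi u+\big[(\psi^\dagger v)\mathbb 1-v\psi^\dagger\big]\Gamma \tag{7}$$

is a solution with $f=u\psi+\psi^\dagger v$. Hence there is no common zero outside $\mathcal Z$.

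Now let $z_0\in\mathcal Z$, and let $x=z-z_0$ be a column of $d$ variables. Write $\psi=Vx$ and $\psi^\dagger=x^TW$ with polynomial $V$ and $W$. By the rank assumption, there are rational matrices, regular at $z_0$, with $V^+V=\mathbb 1$ and $WW^+=\mathbb 1$.

The matrix $G=W\Gamma V$ obeys $x^TGx=0$ by balance, and $G(z_0)=0$ by Eq. (6). Every polynomial vector annihilated by $x^T$ has the form $Kx$ with $K$ polynomial and antisymmetric (the Koszul relations [17]). Thus $Gx=Kx$. Comparing linear terms gives $K(z_0)=0$, so $K=\sum_cx_cK_c$ with antisymmetric $K_c$.

With $e_c$ the unit vectors, define

$$\sigma_c=(\mathbb 1-W^+W)\Gamma Ve_c+W^+K_cx .$$

Then $\psi^\dagger\sigma_c=x^TK_cx=0$, and

$$\sum_cx_c\sigma_c=(\mathbb 1-W^+W)\Gamma\psi+W^+Gx=\Gamma\psi .$$

Since $x=V^+\psi$, the matrix $S=(\sigma_1,\dots,\sigma_d)V^+$ solves Eq. (4) and is regular at $z_0$. Clearing its denominators gives a member $f$ of the ideal with $f(z_0)\neq0$. ∎

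At degenerate zeros, Eq. (4) remains the exact criterion, and for $d=2$ it takes a simple form. The polynomial vectors annihilated by $\psi^\dagger$ then form a projective module [17], which has a basis because projective modules over Laurent rings are free [18]. A balanced state is admissible exactly when all coefficients of $\Gamma\psi$ in this basis lie in the ideal generated by the components of $\psi$.

For one gain site $A$ and one loss site $C$, with rates $\pm\gamma$, all balanced states can be listed. Equation (3) reads $\psi_A\psi_A^\dagger=\psi_C\psi_C^\dagger$, and unique factorization gives

$$\psi_A=fg,\qquad \psi_C=e^{i\theta}z^{n}fg^\dagger . \tag{8}$$

Here $f$ and $g$ are arbitrary polynomials, and the passive amplitudes are free. This is the Rosenblatt–Seymour factorization of patterns with equal diffraction [19].

The simplest case is $\psi=(1,0,-1)^T$ on sites $(A,B,C)$. Equation (5) then requires $h_{AC}=h_{AA}-E+i\gamma$. Setting $h_{AA}=0$ and $h_{AC}=Je^{i\Phi}$ gives $\gamma=J\sin\Phi$ and $E=-J\cos\Phi$, which is the result of Ref. [11].

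Condition (6) has no Hermitian counterpart. At a real touching point, balance already makes the real part of $(\partial_{k_a}\psi)^\dagger\Gamma\,\partial_{k_b}\psi$ vanish, but it does not control the imaginary part. For example, take $\Gamma=\mathrm{diag}(\gamma,-\gamma)$ and

$$\psi=(\sin k_x+i\sin k_y,\ \ \sin k_x-i\sin k_y)^T .$$

This state is balanced and $\mathcal{PT}$ symmetric, and it is a flat-band state of a Hermitian lattice. However, $(\partial_{k_x}\psi)^\dagger\Gamma\,\partial_{k_y}\psi=2i\gamma$ at $k=0$. No finite-range couplings can support it at any $\gamma\ne0$. The obstruction disappears if a passive site with constant amplitude is added, because $\mathcal Z$ is then empty.

We now turn to the other bands. In the lattice of Ref. [11] they are real for a special reason, which holds in any dimension. Suppose that there is one pair with rates $\pm\gamma$ and that $\psi$ vanishes on all passive sites. A left eigenvector $\chi$ with eigenvalue $\lambda\neq E$ is orthogonal to $\psi$. Wherever $\psi(k)\ne0$, balance then gives $|\chi_A|=|\chi_C|$, so $\mathrm{Im}\,\lambda=\chi^\dagger\Gamma\chi/\chi^\dagger\chi=0$. Continuity covers the remaining momenta.

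This argument fails for general $\psi$ and $\Gamma$. Nevertheless, in one dimension the trace is the only further obstruction.

**Theorem 2.** *Let $d=1$, let $\psi$ be balanced, and let $E$ be real. Choose any real, continuous, $2\pi$-periodic functions $\epsilon_1(k),\dots,\epsilon_{\nu-1}(k)$ and any $\eta>0$. Then there is a finite-range $h$ such that $H\psi=E\psi$ and the other eigenvalues are*

$$E_j(k)=\lambda_j(k)+\frac{i\,\mathrm{tr}\,\Gamma}{\nu-1},\qquad |\lambda_j(k)-\epsilon_j(k)|<\eta, \tag{9}$$

*where the $\lambda_j$ are real trigonometric polynomials. Consequently, a compact state is a flat-band state of a lattice with entirely real spectrum if and only if it is balanced and $\mathrm{tr}\,\Gamma=0$.*

At a single momentum, the existence of a real spectrum follows from Fillmore's theorem that a traceless matrix has zero diagonal in some orthonormal basis [20]. The difficulty is that this basis depends on $k$ and generally produces couplings of infinite range. We avoid this by fixing one band at a time and cancelling the poles at complex momenta.

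The proof uses two lemmas. The existence statement in the first is a case of Witt's theorem on forms over real function fields [21]. We prove it directly because we also need to control the vector at complex points.

**Lemma 1.** *Let $G$ and $\Theta$ be Hermitian $m\times m$ matrices of rational functions of $z$. Suppose that $G$ is positive definite at all but finitely many points of the unit circle, and that $\mathrm{tr}(G^{-1}\Theta)=0$. Then $\phi^\dagger\Theta\phi=0$ has a nonzero rational solution.*

*If $m\ge2$, let $v\neq0$ be a constant vector and $T$ a finite subset of $0<|z|<1$. Then $\phi$ can be taken to be a reduced polynomial vector that is a nonzero multiple of $v$ at every point of $T$.*

*Proof.* We use induction on $m$. For $m=1$, $\Theta=0$. For $m\geq2$, put $\theta=v^\dagger\Theta v$. If $\theta\equiv0$, take $\phi=v$.

Otherwise, let $\tau=\theta/(v^\dagger Gv)$. On the $G$-orthogonal complement of $v$, the form $\Theta+\tau G/(m-1)$ has zero trace relative to $G$. By induction, this complement contains a vector $w\ne0$ with

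$$w^\dagger\Theta w=-\frac{\tau\,w^\dagger Gw}{m-1}.$$

With $\beta=v^\dagger\Theta w$, the function

$$\Delta=\beta^\dagger\beta-\theta\,w^\dagger\Theta w=\beta^\dagger\beta+\frac{\tau^2(v^\dagger Gv)(w^\dagger Gw)}{m-1}$$

is nonnegative on the circle and is not identically zero. The Fejér–Riesz theorem gives $\Delta=\rho^\dagger\rho$ with a rational $\rho\not\equiv0$. The nonzero vector

$$\phi=(\rho-\beta)v+\theta w$$

then satisfies $\phi^\dagger\Theta\phi=\theta(\rho^\dagger\rho-\Delta)=0$.

We may multiply $\rho$ by $\prod_{z_0\in T}[(1-\bar z_0z)/(z-z_0)]^n$, which has modulus one on the circle. For large $n$, the term $\rho v$ has a higher-order pole than the other terms at every $z_0\in T$. Rescaling $\phi$ to a reduced polynomial vector proves the claim. ∎

In one variable, Euclid's algorithm completes any reduced vector $\phi$ to a polynomial matrix $(\phi,M)$ with a polynomial inverse. We write the rows of the inverse as $\ell$ and $L$, so that

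$$\ell\phi=1,\qquad L\phi=0,\qquad LM=\mathbb 1,\qquad \phi\ell+ML=\mathbb 1. \tag{10}$$

If $\phi$ is an eigenvector of a matrix $F$, the other eigenvalues of $F$ are those of $LFM$.

**Lemma 2.** *Let $P$ and $D$ be $m\times m$ polynomial matrices, with $\mathrm{tr}\,P$ real. Suppose that $D$ is Hermitian, is positive definite on the unit circle, and has rank at least $m-1$ at every $z\neq0$. Then there is a Hermitian polynomial matrix $X$ such that the eigenvalues of $P+DX$ are real polynomials within $\eta$ of any prescribed continuous real functions $\epsilon_1,\dots,\epsilon_m$ on the circle.*

*Proof.* For $m=1$, $P$ is real and $D>0$, so the Weierstrass theorem suffices.

Let $m\geq2$. Put $\delta=\det D$, and let $\tilde D=\delta D^{-1}$ be the adjugate. The zeros of $\delta$ lie off the circle and come in mirror pairs. Let $T$ be the set of those with $0<|z|<1$. At these points $\tilde D\ne0$, by the rank assumption. Also, every $2\times2$ minor of $\tilde D$ is divisible by $\delta$, by Jacobi's identity.

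*Step 1: the eigenvector.* Apply Lemma 1 with $G=\tilde D$ and $\Theta=(\tilde DP-P^\dagger\tilde D)/2i$. The trace condition holds because $\mathrm{tr}\,P$ is real. Choose $v$ with $\tilde D(z_0)v\ne0$ for all $z_0\in T$. We obtain a reduced $\phi$ with

$$\phi^\dagger\tilde DP\phi=\phi^\dagger P^\dagger\tilde D\phi,\qquad \tilde D\phi\neq0\ \text{ on }T. \tag{11}$$

*Step 2: the eigenvalue.* We seek a real polynomial $\lambda$ with

$$\tilde D(P-\lambda)\phi\equiv0\pmod\delta . \tag{12}$$

Near $z_0\in T$, some component $(\tilde D\phi)_i$ is nonzero. Since the minors of $\tilde D$ vanish modulo $\delta$, Eq. (12) holds at $z_0$ if $\lambda$ agrees with $(\tilde DP\phi)_i/(\tilde D\phi)_i$ up to the order of the zero of $\delta$. Choose a polynomial $p$ that has these Taylor coefficients on $T$ and vanishes to the same orders at the mirror points. Then $\lambda=p+p^\dagger$ is real and satisfies Eq. (12) on $T$.

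At the mirror point of $z_0$, Eq. (12) is equivalent to $r\tilde D\equiv0$ at $z_0$, where $r=\phi^\dagger(P^\dagger-\lambda)$. By Eq. (11),

$$r\tilde D\phi=\phi^\dagger\tilde D(P-\lambda)\phi\equiv0\quad\text{at }z_0 .$$

The vanishing minors give

$$(r\tilde D)_j\,(\tilde D\phi)_i\equiv(r\tilde D\phi)\,\tilde D_{ij}\equiv0\quad\text{at }z_0 .$$

Since $(\tilde D\phi)_i\neq0$ there, $r\tilde D\equiv0$. Thus Eq. (12) holds at all zeros of $\delta$.

It continues to hold if we add $\delta$ times any real polynomial to $\lambda$. As $\delta>0$ on the circle, we can arrange $|\lambda-\epsilon_1|<\eta$.

*Step 3: the couplings.* By Eq. (12), $y=D^{-1}(\lambda-P)\phi$ is polynomial. By Eq. (11), $y^\dagger\phi$ is real. Using the completion (10), define

$$X_0=y\ell+\ell^\dagger y^\dagger-(y^\dagger\phi)\,\ell^\dagger\ell .$$

This matrix is Hermitian and satisfies $X_0\phi=y$. Hence $(P+DX_0)\phi=\lambda\phi$.

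*Step 4: the reduction.* For $X=X_0+L^\dagger X'L$, the vector $\phi$ remains an eigenvector with eigenvalue $\lambda$. The other eigenvalues are those of $P'+D'X'$, where

$$P'=L(P+DX_0)M,\qquad D'=LDL^\dagger .$$

The trace $\mathrm{tr}\,P'=\mathrm{tr}\,P+\mathrm{tr}(DX_0)-\lambda$ is real, and $D'$ is positive definite on the circle.

It remains to show that the kernel of $D'(z)$ has dimension at most one. The matrix $L^\dagger(z)$ is injective, and $D'\xi=0$ means that $DL^\dagger\xi$ is a multiple of $\phi$. There are three cases.

- If $D(z)$ is invertible, this confines $\xi$ to a line.
- If $z\in T$, then $\tilde DD=0$ and $\tilde D\phi\neq0$ force $DL^\dagger\xi=0$. This again confines $\xi$ to a line.
- At the mirror points of $T$, the rank of $D'$ is the same as on $T$, because $D'$ is Hermitian.

The pair $(P',D')$ satisfies the hypotheses in size $m-1$, and induction finishes the proof. ∎

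*Proof of Theorem 2.* Theorem 1 supplies a solution $N_0$ of Eq. (2). Complete $\psi$ as in Eq. (10). For every Hermitian $X$, the matrix $N=N_0+L^\dagger XL$ also solves Eq. (2). Its other eigenvalues are those of $LN_0M+LL^\dagger X$.

The matrix $D=LL^\dagger$ is positive definite on the circle. Its kernel has dimension at most one at every $z\neq0$, because $L^\dagger$ is injective and the kernel of $L$ is a line. Moreover, $\mathrm{tr}(LN_0M)=\mathrm{tr}\,N_0$ has imaginary part $\mathrm{tr}\,\Gamma$. Lemma 2 therefore applies to

$$P=LN_0M+E-\frac{i\,\mathrm{tr}\,\Gamma}{\nu-1},$$

and gives Eq. (9). Conversely, a real spectrum requires $\mathrm{Im}\,\mathrm{tr}\,H=\mathrm{tr}\,\Gamma=0$. ∎

The flat band can thus be placed below the other bands, inside any gap, or across them, whatever the strength of the gain and loss. Theorem 2 includes profiles such as $\Gamma=\gamma\,\mathrm{diag}(2,-1,-1)$, which admit no $\mathcal{PT}$ symmetry because $\Gamma$ and $-\Gamma$ have different spectra.

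For $\mathrm{tr}\,\Gamma<0$, the theorem gives a lossless flat band while all other bands decay at the rate $|\mathrm{tr}\,\Gamma|/(\nu-1)$. By the trace identity, no lattice can make the slowest of these bands decay faster.

## IV. Compact localized states

We now take $d=1$ and fix the range $R\geq1$, so that $h$ contains only the powers $z^{-R},\dots,z^R$. A CLS that spans $U$ cells is written as an ordinary polynomial of degree $U-1$ with $\psi(0)\neq0$.

We use Forney's minimal bases [22]. The rows that annihilate $\psi$ have a basis $L$ of $\nu-1$ ordinary polynomial rows with the following properties:

- $L(z)$ has full rank at every complex $z$.
- The leading coefficients of the rows are linearly independent.
- The row degrees $\mu_j$ sum to $U-1$.

Choose an ordinary polynomial row $\ell$ with $\ell\psi=1$. The matrix with rows $\ell$ and $L$ is invertible at every $z$, so Eq. (10) holds for $\psi$ with an ordinary polynomial $M$. Define

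$$\Omega=M^\dagger\Gamma M=\sum_n\Omega_nz^n .$$

**Theorem 3.** *A balanced state is admissible at range $R$ if and only if*

$$(\Omega_n)_{ij}=0\quad\text{whenever}\quad R-\mu_j<n<\mu_i-R. \tag{13}$$

*All such lattices are given by*

$$H=E+2i\,\ell^\dagger\psi^\dagger\Gamma+L^\dagger YL,\qquad Y-Y^\dagger=2i\Omega, \tag{14}$$

*where $Y_{ij}$ contains no power above $z^{R-\mu_j}$. At fixed $E$, they form a real affine space of dimension $\sum_{i,j}\max(0,\,2R+1-\mu_i-\mu_j)$.*

*Proof.* Equation (2) gives $\psi^\dagger N=2i\psi^\dagger\Gamma$ and $N=NML$. Inserting these into $N=(\ell^\dagger\psi^\dagger+L^\dagger M^\dagger)N$ yields Eq. (14), with $Y=M^\dagger NM$. Conversely, balance and Eq. (10) give

$$\Gamma=\ell^\dagger\psi^\dagger\Gamma+\Gamma\psi\ell+L^\dagger\Omega L,$$

so every matrix of the form (14) solves Eq. (2).

Since $h$ is Hermitian, it has range $R$ exactly when $N$ has no power above $z^R$. The matrices $\ell^\dagger\psi^\dagger$, $L^\dagger$, and $M^\dagger$ have no positive powers, and $M^\dagger L^\dagger=\mathbb 1$. The range condition therefore says that $YL$ has no power above $z^R$. By the independence of the leading rows of $L$, this is the stated restriction on $Y_{ij}$.

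The remaining equations are

$$(Y_n)_{ij}-\overline{(Y_{-n})_{ji}}=2i(\Omega_n)_{ij}.$$

They are independent, except that the equations labeled $(i,j,n)$ and $(j,i,-n)$ are conjugate. The first unknown is available for $n\le R-\mu_j$, and the second for $n\ge\mu_i-R$. If neither is available, we obtain Eq. (13). If exactly one is available, it is determined. Each triple $(i,j,n)$ for which both are available contributes one free real parameter. ∎

Condition (13) is empty when $R\ge\max_j\mu_j$. In particular, suppose that the $U$ cell amplitudes of $\psi$ are linearly independent. Then $\nu-U$ of the $\mu_j$ vanish, and the other $U-1$ equal one. Every balanced state of this kind is therefore realized with couplings between neighboring cells only.

Finally, we generalize the count of EPs in Ref. [11]. Let $\chi$ be the reduced left CLS, with $\chi^\dagger N=0$, and let it span $U'$ cells. The upper bounds below belong to the standard degree counting for singular matrix polynomials [23]. The new statement is that one gain–loss pair attains them in every possible way while the spectrum stays real.

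**Theorem 4.** *Suppose that $H$ has range $R$ and that $H-E$ has rank $\nu-1$ at generic $k$. Then*

$$U+U'\le 2R(\nu-1)+2 . \tag{15}$$

*The flat band meets other bands either at all momenta or at no more than $2R(\nu-1)$ momenta.*

*Conversely, let $\gamma>0$, let $U,U'\geq1$ give equality in Eq. (15), and let $n$ be even with $0\le n\le2R(\nu-1)$. Then there is a $\mathcal{PT}$-symmetric lattice of range $R$, with $\Gamma=\mathrm{diag}(\gamma,-\gamma,0,\dots,0)$ and entirely real spectrum, whose flat band has these CLS sizes. It meets the other bands at exactly $n$ momenta, all of which are EPs.*

*Proof.* The adjugate of $N$ has rank one, so it equals $g\psi\chi^\dagger$. The factor $g$ is polynomial because $\psi$ and $\chi$ are reduced. The entries of the adjugate contain only powers between $z^{-R(\nu-1)}$ and $z^{R(\nu-1)}$, which gives Eq. (15). Its trace is the product of the other eigenvalues of $N$. This trace either vanishes identically or has at most $2R(\nu-1)$ zeros.

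For the converse, use the basis $(e_A+e_C)/\sqrt2$, $-i(e_A-e_C)/\sqrt2$ on the gain–loss pair. It suffices to construct a real matrix $N(k)$ that is symmetric except for $N_{12}-N_{21}=2\gamma$. Such a matrix has the required $\Gamma$ and is $\mathcal{PT}$ symmetric.

Call a real combination of $\cos(jk/2)$ and $\sin(jk/2)$, with $j=m,m-2,\dots$, a *function of order $m$*. Any $m$ nonzero points in the $z$ plane that lie on the unit circle or form mirror pairs are the zeros of such a function.

*Step 1: a rank-one matrix.* Let

$$q_j=j+1+\cos Rk\quad(j=1,\dots,\nu-2),\qquad Q=\tau\prod_jq_j ,$$

with a small $\tau>0$. The zeros of $Q$ are simple and lie off the circle.

If $n=0$ and $U$ is even, put $\kappa=1$, $a_1=\cos(k/2)$, and $a_2=\sin(k/2)$. Otherwise put $\kappa=0$ and $a_1=a_2=1$. Choose $b_1$ and $b_2$ of orders $U'-1-\kappa$ and $U-1-\kappa$, such that:

- $b_1b_2$ has exactly $n$ zeros on the circle;
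- $B=a_1a_2b_1b_2$ has $2R(\nu-1)$ distinct zeros, none shared with $Q$.

The choice of $\kappa$ makes the parities compatible with this.

Simple zeros move continuously, and those on the circle stay there. For small $\tau$, we can therefore factor

$$B+\gamma Q=f_1f_2,\qquad B-\gamma Q=g_1g_2$$

into real functions. As $\tau\to0$, the factors $f_1,f_2,g_1,g_2$ tend to $a_1b_1,\ a_2b_2,\ a_1b_2,\ a_2b_1$, respectively. The functions $B\pm\gamma Q$ have no common zero.

The matrix

$$K=\frac1Q\begin{pmatrix}f_1\\ g_2\end{pmatrix}\begin{pmatrix}g_1&f_2\end{pmatrix}$$

has $K_{12}-K_{21}=2\gamma$, and it has rank one at every real $k$. Its right and left null vectors are $\psi_0=(f_2,-g_1)^T$ and $\chi_0=(g_2,-f_1)^T$. They are reduced and span $U$ and $U'$ cells. As $\tau\to0$, their overlap tends to $(a_1^2+a_2^2)b_1b_2$. We fix $\tau$ so small that the overlap has exactly $n$ zeros on the circle, all simple.

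*Step 2: the passive sites.* At each of the $2R$ zeros of $q_j$, the matrix $q_jK$ is symmetric and has rank one. It therefore equals $-ww^T$ for some complex vector $w$. These zeros form mirror pairs, so the vectors $w$ can be interpolated by a real two-component trigonometric polynomial $w_j(k)$ of degree at most $R$. For $t>0$, put

$$N=\begin{pmatrix}K+\sum_j w_jw_j^T/q_j& t\,w_1&\cdots&t\,w_{\nu-2}\\ t\,w_1^T&t^2q_1&&\\ \vdots&&\ddots&\\ t\,w_{\nu-2}^T&&&t^2q_{\nu-2}\end{pmatrix}. \tag{16}$$

The poles in the upper-left block cancel, and all entries have degree at most $R$. Eliminating the passive sites leaves $K$, so the kernel of $N$ is one-dimensional at every real $k$.

The null vectors of $N$ extend $\psi_0$ and $\chi_0$ by the passive components $-w_j^T\psi_0/(tq_j)$ and $-w_j^T\chi_0/(tq_j)$. The numerators vanish at the zeros of $q_j$, because $K\psi_0=0$ and $\chi_0^TK=0$. These components are therefore functions of orders $U-1$ and $U'-1$, and the CLS sizes are unchanged.

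*Step 3: the spectrum.* The full overlap is $\chi_0^T\psi_0+O(t^{-2})$, so it has exactly $n$ zeros on the circle for large $t$. Because the kernel is one-dimensional, these are precisely the momenta at which the zero eigenvalue is degenerate, and it is defective at each of them.

For large $t$, the Gershgorin discs around the entries $t^2q_j$ have radii $O(t)$. They are disjoint from each other and from the first two discs. Each contains one eigenvalue, which is real because $N$ is real. Of the two remaining eigenvalues, one is zero, so the other is real as well. ∎

The lattice of Ref. [11] has $\nu=3$ and $R=1$. For $\gamma\cos\Phi\ne0$, it has $(U,U')=(1,5)$, and its maximum of four EPs is the largest possible for this size and range. Theorem 4 shows that $(2,4)$, $(3,3)$, $(4,2)$, and $(5,1)$ occur as well, each with zero, two, or four EPs.

In a Hermitian lattice $U=U'$, so Eq. (15) gives $U\le R(\nu-1)+1$. Gain and loss can thus nearly double the size of a CLS. The smallest example is

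$$H=\begin{pmatrix}\cos k+i\gamma&\cos k-i\gamma\\ \cos k+i\gamma&\cos k-i\gamma\end{pmatrix},\qquad \psi=\begin{pmatrix}\cos k-i\gamma\\-\cos k-i\gamma\end{pmatrix}.$$

Its bands are $0$ and $2\cos k$, and its CLS spans three cells. This exceeds the two-band maximum $U=2$ stated in the preprint version of Ref. [14].

## V. Summary

We have determined which compact states can form a real flat band in a lattice with finite-range Hermitian couplings and on-site gain and loss. In one dimension, balance at every momentum is necessary and sufficient. Together with $\mathrm{tr}\,\Gamma=0$, it is necessary and sufficient for a realization with entirely real spectrum, whose other bands can be designed to any accuracy. In higher dimensions, singular touchings impose a further condition.

For chains of fixed range, we have listed all solutions. One gain–loss pair realizes every maximal pair of right and left CLS sizes, with any even number of EPs up to the bound.

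Two limits remain. The couplings are outputs of the construction, so a prescribed pattern of bonds imposes additional constraints. Theorem 2 also gives no bound on the range, and its proof is one-dimensional. The shortest range compatible with a real spectrum, and the conditions for a real spectrum when $d\ge2$, are left open.
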